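\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=purple, citecolor=purple}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\title{Transience of excited random walks with long steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider excited random walks with unbounded steps on $\Z^d$. A cookie is called long if, inside some open cone, it gives each large step $z$ a probability at least of order $|z|^{-d-\alpha}$, where $\alpha<d$. We prove that in a stationary elliptic environment the presence of long cookies, however sparse, forces the walk to be transient. Nothing is assumed about the number, the drifts or the spatial dependence of the other cookies. In particular, no stationary cookie environment can make a transient stable-like random walk recurrent, and for $d\ge3$ the theorem covers steps of finite variance. We also show that the number of long cookies eaten at a given site has tail at most $s^{-d/\alpha+o(1)}$. Both this exponent and the threshold $d$ are optimal. The proof represents long steps by a hierarchy of relay nodes and dominates the walk, one scale at a time, by a sparse system of particles that does not depend on its starting point.
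\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an excited random walk each site holds a stack of cookies, and the $i$-th cookie gives the law of the step taken at the $i$-th visit to that site. The model originates with Benjamini and Wilson \cite{BW2003}. On $\Z$, with nearest-neighbour steps and boundedly many i.i.d.\ cookies, its behaviour is governed by the expected total drift $\delta$ per site: the walk is transient when $|\delta|>1$ and ballistic when $|\delta|>2$ \cite{Z2005,BS2008,KZ2008}. For non-negative drifts, Davis and Peterson \cite{DP2017} extended the transience criterion to long steps, and Nguyen \cite{N2021} extended the ballisticity criterion to bounded backward steps by means of multi-type branching processes; see also \cite{CHN2021}.

For $d\ge2$ there is no such branching structure, and even transience is understood only for special cookies. The published results known to us require the drifts to lie in a half-space \cite{BW2003,Z2006,MPRV2012}, or to vanish \cite{Qin2026,PQ2026}, or the steps to have a special form. The survey \cite{KZ2013} records how little is known for cookies of both signs. The basic question is whether a spatially homogeneous cookie environment can make a transient random walk recurrent. For random walks in random environment it goes back to Kalikow \cite{K1981}, and Sabot \cite{S2011} answered it for Dirichlet environments. In this paper we answer it for walks with long steps, for arbitrary cookies and with no independence assumption.

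\subsection{Description of the model and the main results}
Let $d\ge1$. We write $|z|$ for the maximum norm of $z\in\R^d$, $|A|$ for the cardinality of a set $A$, and $\N=\{1,2,\dots\}$. A \emph{cookie} is a probability measure on $\Z^d$, and a \emph{cookie environment} is a family $\omega=(\omega_y(i,\cdot))_{y\in\Z^d,\,i\in\N}$ of cookies. Given $\omega$, the excited random walk $\X=(X_n)_{n\ge0}$ satisfies
\[
P_\omega(X_{n+1}=X_n+z\mid X_0,\dots,X_n)=\omega_{X_n}\big(\mathcal L(X_n,n),z\big),
\]
where $\mathcal L(y,n)=\sum_{m=0}^n\one_{\{X_m=y\}}$. We say that this step \emph{eats} the cookie $\omega_{X_n}(\mathcal L(X_n,n),\cdot)$. The environment is random, and $\P$ denotes the joint law of $\omega$ and of the walk started at $0$. The model includes random walks in random environment, for which $\omega_y(i,\cdot)$ does not depend on $i$.

\begin{tcolorbox}
\begin{assumption}\label{ass:A}\leavevmode
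\begin{itemize}
\item[i.] The law of $\omega$ is invariant under the translations of $\Z^d$.
\item[ii.] There is a set $\mathcal G$ generating $\Z^d$ as a semigroup such that a.s.\ $\sum_{i\ge1}\omega_y(i,z)=\infty$ for all $y\in\Z^d$ and $z\in\mathcal G$.
\end{itemize}
\end{assumption}
\end{tcolorbox}

Part ii is a weak form of ellipticity. It holds if each stack is eventually equal to a fixed irreducible step law.

For $v\in\Z^d$ with $|v|\ge2$, let $\mathcal C_v=\{tw: t>0,\ w\in v+(-1,1)^d\}$. Every non-empty open cone contains a cone of this form.

\begin{definition}\label{def:long}
Let $\alpha\in(0,d)$, $c>0$ and $v\in\Z^d$ with $|v|\ge2$. A cookie $q$ is \emph{$(\alpha,c,v)$-long} if
\begin{equation}\label{eq:long}
q(z)\ge c\,|z|^{-d-\alpha}\qquad\text{for all }z\in\Z^d\cap\mathcal C_v\text{ with }|z|\ge1/c.
\end{equation}
It is \emph{long} if it is $(\alpha,c,v)$-long for some such triple.
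\end{definition}

Thus it is enough to have long steps in one cone, for instance long backward steps only. If $d\ge3$, a long cookie can have finite variance.

\begin{tcolorbox}
\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{ass:A} holds and that a.s.\ the environment contains a long cookie. Then a.s.\ the walk $\X$ visits every site only finitely many times.
\end{theorem}
\end{tcolorbox}

For example, take any stationary uniformly elliptic nearest-neighbour environment on $\Z^3$. At an independent Bernoulli set of sites of arbitrarily small density, insert a single cookie with $q(z)$ of order $|z|^{-11/2}$. The resulting walk is transient.

As a second example, let $\mu$ be symmetric with $\mu(z)$ of order $(1+|z|)^{-d-\alpha}$, where $0<\alpha\le2$. The random walk with step law $\mu$ is transient exactly when $\alpha<d$; see \cite{B2023}. Whenever it is transient, Theorem~\ref{th:main} shows that it remains so after finitely many arbitrary cookies are placed at each site in a stationary way. In particular, the threshold in $\delta$ found on $\Z$ in \cite{DP2017} has no counterpart for these walks.

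Theorem~\ref{th:main} follows from a quantitative estimate which needs no ellipticity.

\begin{tcolorbox}
\begin{theorem}\label{th:tail}
Suppose that Assumption~\ref{ass:A}.i holds, and fix $(\alpha,c,v)$ as in Definition~\ref{def:long}. For a finite set $A\subset\Z^d$, let $\Lambda(A)$ be the total number of $(\alpha,c,v)$-long cookies eaten at sites of $A$. There is $C=C(d,\alpha,c,v)$ such that
\begin{itemize}
\item[(a)] for every $s\ge2$,
\[
\P(\Lambda(A)\ge s)\le C|A|\Big(\frac{\log s}{s}\Big)^{d/\alpha};
\]
\item[(b)] a.s.\ $\Lambda([-r,r]^d\cap\Z^d)\le r^{\alpha}(\log r)^2$ for all large $r$.
\end{itemize}
\end{theorem}
\end{tcolorbox}

If all cookies are $(\alpha,c,v)$-long, then $\Lambda(A)$ is the total time spent in $A$. In that case the number of visits to the origin has finite moments of every order less than $d/\alpha$. Our next result shows that neither the threshold nor the exponent can be improved.

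\begin{tcolorbox}
\begin{theorem}\label{th:sharp}
Let $\alpha>0$ with $\alpha\ne d$. There exist $c>0$ and an environment satisfying Assumption~\ref{ass:A}, in which $\omega_y(i,z)\ge c(1+|z|)^{-d-\alpha}$ for all $y,i,z$, with the following property.
\begin{itemize}
\item[(a)] If $\alpha>d$, the walk a.s.\ visits every site infinitely often.
\item[(b)] If $\alpha<d$, then for all large $s$ it visits $0$ at least $s$ times with probability at least $c\,s^{-d/\alpha}(\log s)^{-2}$.
\end{itemize}
\end{theorem}
\end{tcolorbox}

Long steps also arise from excursions of a simple random walk. This gives a result for nearest-neighbour walks.

\begin{corollary}\label{cor:half}
Let $d\ge3$ and $\kappa>0$. Suppose that every cookie is supported on the $2d$ unit vectors and gives each of them mass at least $\kappa$, and that the cookies in the half-space $\{y_d<0\}$ are uniform. If the law of $\omega$ is invariant under translations by $\Z^{d-1}\times\{0\}$, then a.s.\ the walk visits every site only finitely many times.
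\end{corollary}

We do not settle the nearest-neighbour problem with i.i.d.\ cookies on the whole of $\Z^d$, $d\ge3$. The examples of Theorem~\ref{th:sharp} are not i.i.d., so they do not exclude a positive answer there. The endpoint $\alpha=d$ is also left open for $d\ge3$. For $d\le2$ it belongs to the recurrent side, since the symmetric walk without cookies is then recurrent \cite{B2023}.

Transience for long-range walks in inhomogeneous media has been proved for reversible chains by electrical methods \cite{CFG2009,B2023}, and for the vertex-reinforced jump process in \cite{DMR2023}. Those arguments use reversibility or a representation as a mixture of reversible chains, and neither is available here.

\subsection{Summary of the proof of Theorem \ref{th:main}}
A long cookie produces, with probability of order $2^{-j\alpha}$, a step to a uniform point in a cube of side $2^j$. The walk then eats about $2^{j\alpha}$ long cookies before it makes a step of larger order. If the environment did not change, stationarity would bound the expected number of these eaten at the origin by a multiple of $2^{j(\alpha-d)}$, which is summable. However, the walk has already altered the environment around its starting point, and its own trace could guide it back.

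We remove this dependence by hiding the long steps of the walk among those of many other particles. In Section~\ref{sec:relay} we route all steps of order $2^j$ out of a dyadic cube through a single relay node. In Section~\ref{sec:background} we go down through the scales and release a few extra particles from every relay. This background does not depend on the starting point, and its average density is small because relays are sparse. The least action principle shows that the background, together with one short-lived particle, dominates the entire walk with high probability. The resulting bound (Theorem~\ref{th:average}) holds in every deterministic environment, on average over the starting point. In Section~\ref{sec:phase} we deduce the main results and construct the examples.

The stack representation and the least action principle are standard; see \cite{DF1991,FLP2010,BL2016}, \cite{RS2012} for their use in activated random walks, and \cite{AO2016} for several walkers sharing the same cookies. Covering one particle by a slightly enlarged cloud is a form of sprinkling, and sharing a list of landing points is close in spirit to the soft local times of \cite{PT2015}. To our knowledge, the descending induction over relays is new.

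\section{Hierarchical structure of long steps}\label{sec:relay}

In this section and the next, $(\alpha,c,v)$ is fixed, ``long'' means $(\alpha,c,v)$-long, and $\omega$ is a deterministic environment. The letter $C$ denotes constants depending only on $d,\alpha,c,v$. We may assume that some probability measure satisfies \eqref{eq:long}, since otherwise $\Lambda=0$.

A \emph{cube of level} $j\ge0$ is a set $2^j(w+[0,1)^d)\cap\Z^d$ with $w\in\Z^d$. Let $B_j(y)$ be the cube of level $j$ containing $y$. For a cube $B$ of level $j$, put $B^*=B+2^jv$. Let $\nu_{y,j}$ be the law of $Y-y$, where $Y$ is uniform in $B_j(y)^*$. Choose an integer $j_0\ge0$ with $2^{j_0}\ge1/c$, and set
\[
\eps_j=\frac{c}{2(|v|+1)^{d+\alpha}}\,2^{-j\alpha},\qquad \theta=1-2^{-\alpha},\qquad p_j=\eps_j-\eps_{j+1}=\theta\eps_j .
\]

\begin{lemma}\label{lem:split}
Every long cookie $q$ satisfies $q\ge\sum_{j\ge j_0}p_j\nu_{y,j}$ for every $y\in\Z^d$. In particular, $\eps_{j_0}\le1$.
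\end{lemma}

\begin{proof}
Let $z$ be in the support of the right-hand side, and let $J\ge j_0$ be the least index with $\nu_{y,J}(z)>0$. Then $z\in2^J(v+(-1,1)^d)$. Hence $z\in\mathcal C_v$ and $1/c\le2^J\le|z|\le2^J(|v|+1)$. Since $\nu_{y,j}(z)\le2^{-jd}$, we obtain
\[
\sum_{j\ge j_0}p_j\nu_{y,j}(z)\le\sum_{j\ge J}\eps_j2^{-jd}\le2\eps_J2^{-Jd}\le c|z|^{-d-\alpha}\le q(z).\qedhere
\]
\end{proof}

Fix integers $j_0\le k<N$ and $n\ge1$, and let $V=B_N(0)$. We build a finite network whose \emph{nodes} are the \emph{sites} $y\in V$ and the \emph{relays}. There is one relay of level $j$ for each cube $B\subset V$ of level $j$, for $k\le j<N$. There is also a sink, which is not counted as a node. Each node carries an infinite sequence of arrows. All arrows are independent, with the following laws.
\begin{itemize}[leftmargin=18pt]
\item Each arrow of the relay $B$ points to a uniform point of $B^*$.
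\item If $i\le n$ and $\omega_y(i,\cdot)$ is long, the $i$-th arrow at $y$ is called \emph{long}. For each $j\ge k$ it has \emph{type} $j$ with probability $p_j$. It then points to the relay $B_j(y)$ if $j<N$, and to the sink if $j\ge N$. With the remaining probability $1-\eps_k$ it has no type and points to $y+Z$, where the law of $Z$ is proportional to
\[
\omega_y(i,\cdot)-\sum_{j\ge k}p_j\nu_{y,j}.
\]
This measure is non-negative by Lemma~\ref{lem:split}.
\item If $i\le n$ and $\omega_y(i,\cdot)$ is not long, the $i$-th arrow at $y$ points to $y+Z$, where $Z$ has law $\omega_y(i,\cdot)$.
\item If $i>n$, the $i$-th arrow at $y$ points to the sink.
\end{itemize}
Any arrow pointing to a point outside $V$ is redirected to the sink. We write $P$ and $E$ for probability and expectation with respect to the arrows.

A particle at a node moves along the first unused arrow of that node. It reaches the sink after finitely many moves, because only finitely many site arrows avoid the sink and relays never point to relays. We always move particles one after another, so the position of the next arrow to be used is determined by the arrows already used. Consequently,
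\begin{equation}\label{eq:fresh}
\text{given the past, the next arrow used has its original law.}
\end{equation}

Start a single particle at $x\in V$, with all arrows unused. A long arrow of type $j<N$ followed by a relay arrow produces a step of law $\nu_{y,j}$. A step of law $\nu_{y,j}$ with $j\ge N$ always leaves $V$. By \eqref{eq:fresh}, the successive sites visited by the particle therefore form the excited random walk started at $x$, up to the time when it leaves $V$ or visits some site for the $(n+1)$-th time.

An \emph{odometer} is a function $h$ from the nodes to $\{0,1,2,\dots\}$. It \emph{counts} the first $h(a)$ arrows at each node $a$. Let $\In(h,a)$ be the number of arrows counted by $h$ that point to $a$. For $A\subset\Z^d$, let $h[A]$ be the number of long arrows counted by $h$ at sites of $A\cap V$. We denote by $u_x$ the odometer counting the arrows used by the single particle started at $x$.

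We need the following form of the least action principle.

\begin{lemma}\label{lem:lap}
Let $h$ be an odometer and $O$ a set of nodes. Suppose that
\[
h(a)\ge\In(h,a)+\one_{\{a=x\}}\quad\text{for }a\in O,\qquad h(a)\ge u_x(a)\quad\text{for }a\notin O.
\]
Then $u_x\le h$ at all nodes.
\end{lemma}

\begin{proof}
Otherwise, consider the first time the particle started at $x$ uses an arrow not counted by $h$, and let $a$ be its position. Then $u_x(a)>h(a)$, so $a\in O$. At this time the particle has been at $a$ exactly $h(a)+1$ times, and all arrows used earlier are counted by $h$. Hence $h(a)+1\le\In(h,a)+\one_{\{a=x\}}$, a contradiction.
\end{proof}

\section{Domination by a sparse background}\label{sec:background}

The following estimate is the core of the paper. It makes no assumption on $\omega$.

\begin{tcolorbox}
\begin{theorem}\label{th:average}
For every finite $A\subset\Z^d$ and all integers $\lambda,m\ge1$,
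\[
\frac1{|V|}\sum_{x\in V}P\big(u_x[x+A]\ge2m\big)\le\frac{\theta^{\lambda}}{1-\theta}+(1-\eps_k)^m+\frac{C|A|\lambda}{m}\,2^{-k(d-\alpha)}.
\]
The constant does not depend on $\omega$, $k$, $N$ or $n$.
\end{theorem}
\end{tcolorbox}

Let $k\le j\le N$. A node is \emph{$j$-open} if it is a site or a relay of level less than $j$. A \emph{$j$-particle} moves as described above, but is removed as soon as it arrives at the sink or at a relay of level at least $j$. In particular, an $N$-particle is an ordinary particle.

\begin{lemma}\label{lem:life}
Suppose that finitely many particles have been run, and then a $j$-particle is started at a site. Conditionally on the earlier runs:
\begin{itemize}
\item[i.] it uses more than $m$ long arrows with probability at most $(1-\eps_j)^m$, so the expected number of long arrows it uses is at most $1/\eps_j$;
\item[ii.] if $j>k$, it uses more than $\ell$ arrows of relays of level $j-1$ with probability at most $\theta^{\ell+1}$.
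\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:fresh}, each long arrow it uses has type at least $j$ with conditional probability $\eps_j$, and such an arrow ends the run. This proves i.

It uses an arrow of a relay of level $j-1$ exactly after using a long arrow of type $j-1$. Condition on the past and on the event that the current long arrow has type at least $j-1$. The type then equals $j-1$ with probability $p_{j-1}/\eps_{j-1}=\theta$, and otherwise the run ends. This proves ii.
\end{proof}

To \emph{release} a $j$-particle from a relay of level $j$ means to move a new particle along the first unused arrow of that relay and then let it continue as a $j$-particle. Put
\[
\lambda_j=\lambda+j-k .
\]
We define the \emph{background} odometers $0=H_N\le H_{N-1}\le\dots\le H_k$ by descending induction. Suppose that the used arrows are those counted by $H_{j+1}$. Release $\lambda_j$ $j$-particles from each relay of level $j$, one after another in a fixed order. Let $H_j$ count all the arrows used up to the end of this stage. The construction does not involve the point $x$.

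\begin{lemma}\label{lem:mass}
We have $E\,H_k[V]\le C\lambda2^{-k(d-\alpha)}|V|$.
\end{lemma}

\begin{proof}
There are $2^{-jd}|V|$ relays of level $j$. By Lemma~\ref{lem:life}.i, each particle released from one of them uses at most $1/\eps_j$ long arrows on average. Since $\alpha<d$,
\[
\frac{E\,H_k[V]}{|V|}\le\sum_{j=k}^{N-1}\frac{\lambda_j2^{-jd}}{\eps_j}\le C\sum_{j\ge k}(\lambda+j-k)2^{-j(d-\alpha)}\le C\lambda2^{-k(d-\alpha)}.\qedhere
\]
\end{proof}

Now fix $x\in V$. For each $k\le j\le N$ separately, we perform the following test. Start from the state in which the used arrows are those counted by $H_j$, and run one $j$-particle from $x$. Let $G_j$ count the arrows of $H_j$ together with those used by this test particle. The tests use the same arrow sequences as the background, but they are not part of its construction and do not affect one another. Observe that $G_N=u_x$.

For $k\le j<N$, let $\mathcal E_j$ be the event that the test particle defining $G_{j+1}$ uses at most $\lambda_j$ arrows of relays of level $j$. By Lemma~\ref{lem:life}.ii,
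\begin{equation}\label{eq:fail}
P\Big(\bigcup_{j=k}^{N-1}\mathcal E_j^{\,c}\Big)\le\sum_{j\ge k}\theta^{\lambda_j+1}\le\frac{\theta^\lambda}{1-\theta}.
\end{equation}

\begin{lemma}\label{lem:dom}
On the event $\bigcap_{j=k}^{N-1}\mathcal E_j$ we have $u_x\le G_k$.
\end{lemma}

\begin{proof}
We show that $u_x\le G_j$ by descending induction on $j$. The case $j=N$ is an equality. Assume that $u_x\le G_{j+1}$, where $k\le j<N$. We apply Lemma~\ref{lem:lap} with $h=G_j$ and with $O$ the set of $j$-open nodes.

Every particle contributing to $H_j$ was released from a relay of level at least $j$, and was removed at such a relay or at the sink. It therefore leaves each $j$-open node as many times as it enters it. The same holds for the test particle, except for its initial departure from $x$. Thus
\[
G_j(a)=\In(G_j,a)+\one_{\{a=x\}}\qquad\text{for every $j$-open node }a.
\]

It remains to compare $u_x$ and $G_j$ at a relay $B$ of level at least $j$. A $j$-particle uses no arrow of $B$ except when it is released from $B$, so $G_j(B)=H_j(B)$. If the level of $B$ exceeds $j$, then
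\[
u_x(B)\le G_{j+1}(B)=H_{j+1}(B)=H_j(B).
\]
If the level of $B$ equals $j$, then on $\mathcal E_j$,
\[
u_x(B)\le G_{j+1}(B)\le H_{j+1}(B)+\lambda_j=H_j(B).
\]
Lemma~\ref{lem:lap} now gives $u_x\le G_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:average}]
Let $\tau_x$ be the number of long arrows used by the test particle defining $G_k$. On the event of Lemma~\ref{lem:dom},
\[
u_x[x+A]\le G_k[x+A]\le H_k[x+A]+\tau_x .
\]
If the right-hand side is at least $2m$, then $\tau_x>m$ or $H_k[x+A]\ge m$. By \eqref{eq:fail}, Lemma~\ref{lem:life}.i and Markov's inequality,
\[
P\big(u_x[x+A]\ge2m\big)\le\frac{\theta^\lambda}{1-\theta}+(1-\eps_k)^m+\frac{E\,H_k[x+A]}{m}.
\]
The background is the same for all $x$, and each site belongs to $x+A$ for at most $|A|$ values of $x$. Hence $\sum_{x\in V}H_k[x+A]\le|A|\,H_k[V]$. We average over $x$ and apply Lemma~\ref{lem:mass}.
\end{proof}

\section{Phase transition for the transience of the walk}\label{sec:phase}

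We first pass from an average over starting points to a stationary environment.

\begin{proof}[Proof of Theorem~\ref{th:tail}]
\underline{Part (a).} Let $\Lambda_n(A)$ be the number of long cookies eaten in $A$ during the first $n$ steps. Suppose that the walk started at $x\in V$ stays in $V$ during these steps. In the representation of Section~\ref{sec:relay}, the number of long cookies it eats in $x+A$ during this time is then at most $u_x[x+A]$. By stationarity, for every $x\in V$,
\[
\P(\Lambda_n(A)\ge2m)\le\E\big[P(u_x[x+A]\ge2m)\big]+\P\big(x+X_i\notin V\text{ for some }i\le n\big).
\]
The average of the last term over $x\in V$ is at most
\[
\E\Big[\min\Big(1,\ 2d\,2^{-N}\max_{i\le n}|X_i|\Big)\Big],
\]
which tends to $0$ as $N\to\infty$. We apply Theorem~\ref{th:average}, and let first $N\to\infty$ and then $n\to\infty$. This gives, for all $k\ge j_0$ and $\lambda,m\ge1$,
\begin{equation}\label{eq:three}
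\P(\Lambda(A)\ge2m)\le\frac{\theta^{\lambda}}{1-\theta}+e^{-\eps_km}+\frac{C|A|\lambda}{m}\,2^{-k(d-\alpha)}.
\end{equation}

Let $m$ be large. Choose $k$ to be the largest integer with $\eps_km\ge(d/\alpha)\log m$; then $k\ge j_0$ and $2^{-k\alpha}\le C(\log m)/m$. Choose $\lambda$ to be the least integer with $\theta^\lambda\le m^{-d/\alpha}$; then $\lambda\le C\log m$. The first two terms in \eqref{eq:three} are at most $Cm^{-d/\alpha}$, and the third is at most
\[
C|A|\,\frac{\log m}{m}\Big(\frac{\log m}{m}\Big)^{d/\alpha-1}.
\]
Taking $m=\lfloor s/2\rfloor$ proves (a) for large $s$. For bounded $s\ge2$ it holds after increasing $C$.

\underline{Part (b).} By (a), for large $r$,
\[
\P\big(\Lambda([-2r,2r]^d\cap\Z^d)\ge r^\alpha(\log r)^2\big)\le C(\log r)^{-d/\alpha}.
\]
Since $d/\alpha>1$, this is summable along the powers of $2$. The claim follows from the Borel--Cantelli lemma and the monotonicity of $\Lambda$.
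\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\omega$, realize the walk using independent steps $\xi_y(i)$ of law $\omega_y(i,\cdot)$. By Assumption~\ref{ass:A}.ii and the second Borel--Cantelli lemma, a.s.\ each sequence $(\xi_y(i))_{i\ge1}$ takes each value $z\in\mathcal G$ infinitely often. So if $y$ is visited infinitely often, then so is $y+z$ for every $z\in\mathcal G$. Let $\mathcal R$ be the event that some site is visited infinitely often. A.s.\ on $\mathcal R$, every site is visited infinitely often and every cookie is eaten.

Fix a triple $(\alpha,c,v)$, and let $S$ be the set of sites holding an $(\alpha,c,v)$-long cookie. Let $\mathcal I$ be the invariant $\sigma$-field of the environment. By the ergodic theorem, a.s.
\[
\frac{|S\cap[-r,r]^d|}{(2r+1)^d}\longrightarrow\P(0\in S\mid\mathcal I).
\]
On the invariant event where this limit vanishes, we have $\P(y\in S\mid\mathcal I)=0$ for all $y$, so $S$ is a.s.\ empty there. Therefore, a.s.\ on $\mathcal R\cap\{S\ne\emptyset\}$, the walk eats at least a positive multiple of $r^d$ such cookies in $[-r,r]^d$ for all large $r$. Since $\alpha<d$, Theorem~\ref{th:tail}(b) shows that $\P(\mathcal R\cap\{S\ne\emptyset\})=0$.

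Condition \eqref{eq:long} is preserved when $\alpha$ increases or $c$ decreases. Every long cookie is therefore $(\alpha,c,v)$-long for a triple with $\alpha$ and $c$ rational. A union over these countably many triples gives $\P(\mathcal R)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Identify the hyperplane $\{y_d=0\}$ with $\Z^{d-1}$. A simple random walk started at $(0,\dots,0,-1)$ hits this hyperplane a.s. By the asymptotics of the Poisson kernel of a half-space \cite[Section 8.1]{LL2010}, it first hits it at $z$ with probability at least $c'(1+|z|)^{-d}$, for some $c'>0$.

Erase the time that $\X$ spends in $\{y_d<0\}$. We obtain an excited random walk on $\Z^{d-1}\times\{0,1,\dots\}$. Every cookie on the hyperplane gives the horizontal step $z$ a probability at least $\kappa c'(1+|z|)^{-d}$. It thus satisfies \eqref{eq:long} in dimension $d-1$, with $\alpha=1<d-1$ and with $c,v$ not depending on the cookie.

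Build the network of Section~\ref{sec:relay} in dimension $d-1$, with $V$ lying in the hyperplane, and add the sites $V\times\{1,\dots,n\}$. Their arrows follow the corresponding cookies and are never declared long. Arrows are redirected to the sink when they leave the enlarged set of sites. The added sites are $j$-open for every $j$ and contribute nothing to $h[\,\cdot\,]$, so Lemmas~\ref{lem:lap}--\ref{lem:dom} and Theorem~\ref{th:average} hold with the same proofs. The walk cannot rise above height $n$ in $n$ steps, and the proof of Theorem~\ref{th:tail}(a) uses only translations by points of $V$. Hence the origin is a.s.\ visited finitely often. By ellipticity, as in the proof of Theorem~\ref{th:main}, the same is true of every site.
\end{proof}

It remains to construct the examples. Let $\mu$ be the probability measure on $\Z^d$ proportional to $(1+|z|)^{-d-\alpha}$. Constants now depend only on $d$ and $\alpha$. We have $\mu(\{|z|>\rho\})\le C\rho^{-\alpha}$ for all $\rho>0$. Also $\mu*\mu\le C\mu$, because for every $w$ one of $|w|$ and $|z-w|$ is at least $|z|/2$. In both examples $\omega_y(i,\cdot)$ does not depend on $i$ and is bounded below by a multiple of $\mu$. In particular, Assumption~\ref{ass:A}.ii holds.

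\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\underline{Part (a).} Let $\alpha>d$, so that $\alpha>1$. For each $j$, shift the partition into cubes of level $j$ by an independent uniform element of $B_j(0)$. Let $\rho_j(y)$ be the distance from $y$ to the complement of the shifted cube containing it. Put $b_j=2^j/j^2$ and
\[
D=\{y\in\Z^d:\ \rho_j(y)>b_j\text{ for all }j\ge j_1\}.
\]
Since $\P(\rho_j(0)\le b_j)\le2d/j^2$, we may fix $j_1$ so that $\P(0\in D)>0$. Condition on the invariant event $\{D\neq\emptyset\}$; the set $D$ remains stationary. Define
\[
\pi(y)=\sum_{w\in D}\mu(y-w)\in(0,1],\qquad \gamma(y,y')=\mu(y'-y)\big(\pi(y)+\pi(y')\big),
\]
and let the walk be the reversible chain with conductances $\gamma$. Since $\mu*\pi\le C\pi$, its transition probabilities satisfy
\[
\omega_y(i,z)=\frac{\gamma(y,y+z)}{\pi(y)+(\mu*\pi)(y)}\ge\frac{\mu(z)}{1+C}.
\]

Let $j\ge j_1$ and let $Q_j$ be the shifted cube of level $j$ containing $0$. If $\rho_j(y)\le b_j/2$, then $y$ is at distance more than $b_j/2$ from $D$, so $\pi(y)\le Cb_j^{-\alpha}$. This applies to both $y$ and $y+z$ whenever $y\in Q_j$, $y+z\notin Q_j$ and $|z|\le b_j/2$. For each $z$, there are at most $d|z|2^{j(d-1)}$ points $y\in Q_j$ with $y+z\notin Q_j$. Therefore
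\begin{align*}
\sum_{y\in Q_j,\ y'\notin Q_j}\gamma(y,y')&\le C2^{j(d-1)}\Big(b_j^{-\alpha}\sum_z|z|\mu(z)+\sum_{|z|>b_j/2}|z|\mu(z)\Big)\\
&\le C2^{j(d-1)}b_j^{1-\alpha}=Cj^{2(\alpha-1)}2^{-j(\alpha-d)},
\end{align*}
which tends to $0$. By Dirichlet's principle, the effective conductance from $0$ to infinity vanishes, so the chain is recurrent \cite[Chapter 2]{LP2016}. Being irreducible, it visits every site infinitely often.

\underline{Part (b).} Let $(R_y)_{y\in\Z^d}$ be i.i.d., with $\P(R_y=2^j)=2^{-jd}j^{-2}$ for $j\ge1$ and $R_y=0$ otherwise. Say that $y$ \emph{covers} $w$ if $|w-y|\le R_y$. Each site covers itself. Since $\E[R_0^d]<\infty$, each $w$ is a.s.\ covered by finitely many sites. Let $t(w)$ be the one with the largest $R_y$, with ties broken lexicographically. Let $\omega_w(i,\cdot)$ be the average of $\mu$ and the point mass at $t(w)-w$. This environment is stationary.

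Put $r=2^j$. Let $F_j$ be the event that $R_0=r$ and that no $y\ne0$ with $R_y\ge r$ covers a point of $[-r,r]^d$. Any such $y$ satisfies $|y|\le2R_y$, so their expected number is at most $C\sum_{i\ge j}i^{-2}$. By independence, $\P(F_j)\ge\frac12r^{-d}j^{-2}$ for large $j$.

On $F_j$ we have $t=0$ throughout $[-r,r]^d$. As long as the walk stays in this cube, it makes cycles consisting of $g$ steps of law $\mu$ followed by a jump to $0$, where $g\ge0$ has probability $2^{-g-1}$. A cycle leaves the cube with probability at most
\[
\sum_{g\ge1}2^{-g-1}g\,\mu(\{|z|>r/g\})\le C_1r^{-\alpha}.
\]
So with conditional probability at least $1/2$, the walk visits $0$ at least $\lfloor r^\alpha/(2C_1)\rfloor$ times. Given a large $s$, take the least $j$ for which this number is at least $s$. Then $r\le Cs^{1/\alpha}$ and $j\le C\log s$, which gives the claimed bound.
\end{proof}

\end{document}
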